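\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\def\SO{\textrm{SO}}
\def\SU{\textrm{SU}}
\def\tr{{\rm tr}}
\def\ha{{\hat a}}
\def\hb{{\hat b}}
\numberwithin{equation}{section}

\title{\bf Light top partners and the sign of $\widehat S$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Light top partners give a logarithmically enhanced contribution to $\widehat S$. In the effective theory its sign is arbitrary and its finite part is not calculable. We constrain both, for any number of fermionic resonances with arbitrary masses, in all models with a finite fermion loop and in all nearest-neighbour multi-site models. The coefficient of the logarithm obeys a sum rule whose weights are differences of Casimirs. It can be negative only if the Goldstones connect two multiplets whose Casimirs differ by more than that of the Goldstones. The finite remainder lies between $-0.526$ and $1$ times the Dynkin index of the fermions, in units of $g^2\xi/8\pi^2$, and both constants are optimal. For every coset $\SO(N+1)/\SO(N)$, $N\ge4$, we find all the representations whose contribution is bounded from below, and the exact minimum. For $\SO(5)/\SO(4)$ there are six of them. In particular the $d$-symbol coupling obeys $c^2\le1/2$ unless the spectrum contains a state of charge $8/3$. Under the same condition a totally composite $t_R$ cancels at most half of the logarithm due to a light $4$-plet.
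\end{abstract}

\section{Introduction}

Composite Higgs models with moderate tuning usually contain light top partners, whose loops affect the electroweak (EW) precision observables. Grojean, Matsedonskyi and Panico~\cite{GMP} showed that in the $\SO(5)/\SO(4)$ model a light $4$-plet and a light singlet give
\begin{equation}\label{eq:GMP}
\Delta\widehat S=\frac{g^2}{8\pi^2}\,(1-2c^2)\,\xi\,\log\frac{m_*^2}{m_4^2}\,.
\end{equation}
Here $\xi=v^2/f^2$, $m_4$ is the mass of the $4$-plet, $m_*$ is the cut-off and $c$ is the derivative coupling of the two multiplets to the Goldstones. Since $c$ is a free parameter, the shift can be large and negative, which would relax the bounds on $f$. The same authors found that heavy fermions leave finite corrections that do not decouple, and left their systematic study open.

Azatov, Contino, Di Iura and Galloway~\cite{ACDG} computed the full loop for singlets, $4$-plets and triplets of $\SO(4)$. They also found that the sign depends on free couplings. Spin-one resonances were included in Refs.~\cite{CS,GSS}, and recent fits can be found in Refs.~\cite{recent}. The analogous logarithm for technicolor is discussed in Ref.~\cite{BIP}. To our knowledge it has not been established which values of the couplings a more complete theory can produce, nor how negative the complete fermion loop can be.

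In this paper we answer both questions at one loop, for a broad class of completions. The results are the sum rule~(\ref{eq:sumb}) for the coefficient of the logarithm, the optimal window~(\ref{eq:window}) for the finite corrections, the lower bound~(\ref{eq:bound}) and the classification~(\ref{eq:young}). They hold for any number of multiplets and for any mass matrix, and they are exact in $\xi$. The mixing with the elementary fermions is included through eq.~(\ref{eq:match}).

Two older ideas enter the analysis. The first is the Adler--Weisberger sum rule~\cite{AW} in the algebraic form given by Weinberg~\cite{Weinberg}. Related sum rules tie the sign of Higgs couplings to the quantum numbers of heavy states~\cite{sumrules}. The second is the observation by Dugan and Randall~\cite{DR} that large multiplets, split according to their custodial isospin, can give a negative $S$. Our classification determines exactly when the analogous mechanism operates for a Goldstone Higgs, and the bounds say what is left when it does not.

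In section~\ref{sec:model} we define the effective theory and its completions. Section~\ref{sec:general} contains the general results. They are applied to explicit models in section~\ref{sec:explicit} and to a composite $t_R$ in section~\ref{sec:tR}. We conclude in section~\ref{sec:concl}. The loop computation and the group theory are given in two appendices.

\section{The model}\label{sec:model}

We consider the symmetric cosets $G/H$ of the four families
\begin{equation}
\frac{\SO(N+1)}{\SO(N)}\ \ (N\ge4)\,,\qquad \frac{\SU(n)}{\SO(n)}\,,\qquad \frac{\SU(2n)}{{\rm Sp}(2n)}\,,\qquad \frac{\SU(n)\times\SU(n)}{\SU(n)}\,,
\end{equation}
with $H$ simple, except for $\SO(5)/\SO(4)$. An unbroken ${\rm U}(1)_X$ is understood. Indices $a$ and $\ha$ label orthonormal unbroken and broken generators, and $n_\pi$ is the number of Goldstones. The structure constants satisfy
\begin{equation}\label{eq:ff}
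f^{a\ha\hat c}f^{a\hb\hat c}=C_\pi\,\delta^{\ha\hb}\,,\qquad f^{a\ha\hb}f^{b\ha\hb}=\kappa\,\delta^{ab}\,,\qquad n_\pi C_\pi=\kappa\dim H\,,
\end{equation}
where $C_\pi$ is the $H$ Casimir of the Goldstones. For $\SO(N+1)$ we set $\tr\,T^AT^B=\delta^{AB}$ in the vector representation, so that $C_\pi=(N-1)/2$.

\subsection{The effective Lagrangian}

In terms of the CCWZ symbols $e_\mu$ and $d_\mu$~\cite{CCWZ}, the leading Lagrangian for a finite set of composite fermions is
\begin{equation}\label{eq:L}
{\cal L}=\frac{f^2}{4}d_\mu^\ha d^{\ha\mu}+\sum_{\chi=L,R} i\,\overline\psi_\chi\gamma^\mu\big(\partial_\mu+ie_\mu^aT^a+id_\mu^\ha X_\chi^\ha\big)\psi_\chi-\sum_i m_i\overline\psi_i\psi_i\,.
\end{equation}
Each $\psi_i$ is a Dirac fermion with $N_c$ colors, in an irreducible representation of $H$. We have diagonalized the mass matrix, so $m_i>0$. A chiral singlet is included by giving it a free partner and sending its mass to zero. The hermitian matrices $X^\ha_\chi$ collect all the $d$-symbol couplings. The symmetry only requires $[T^a,X_\chi^\ha]=if^{a\ha\hb}X_\chi^\hb$.

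Let $P_i$ be the projector on $\psi_i$, let $C=T^aT^a$, and let $C_i$ be its value on $\psi_i$. We define
\begin{gather}
I_i=\frac{\tr(P_iC)}{\dim H}\,,\qquad \eta_{ij}=\frac{C_i-C_j}{C_\pi}\,,\qquad u_{ij}=\log\frac{m_j}{m_i}\,,\\
\omega^\chi_{ij}=\frac1{n_\pi}\sum_\ha\big\|P_iX_\chi^\ha P_j\big\|^2\,,\qquad
\omega^A_{ij}=\frac1{4n_\pi}\sum_\ha\big\|P_i(X_L^\ha-X_R^\ha)P_j\big\|^2\,,
\end{gather}
where $\|A\|^2=\tr A^\dagger A$. We also set $\omega_{ij}=(\omega^L_{ij}+\omega^R_{ij})/2$, and we call $I=\sum_iI_i$ the total Dynkin index. The $\omega$'s are symmetric and satisfy $0\le\omega^A_{ij}\le\omega_{ij}$, whereas $\eta_{ij}$ and $u_{ij}$ are antisymmetric. The coupling $i\,c\,\overline\psi{}_4^{\,\ha}\gamma^\mu d_\mu^\ha\psi_1+{\rm h.c.}$ of Ref.~\cite{GMP} corresponds to $I_4=1$, $I_1=0$, $\omega_{41}=c^2$ and $\eta_{41}=1$.

\subsection{UV completions}\label{sec:UV}

We now include in eq.~(\ref{eq:L}) the heavy fermions as well as the light ones. The completions we study share one property. The fermions of each chirality split into complete $G$ multiplets $V$, on which $X_\chi^\ha$ is the broken generator times a number $x_V\in[0,1]$, and possibly into $H$ multiplets on which $X^\ha_\chi=0$. Hence
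\begin{equation}\label{eq:algebra}
[X_\chi^\ha,X_\chi^\hb]=if^{\ha\hb c}\,T^c\,x_\chi^2\,,\qquad 0\le x_\chi\le1\,,\qquad [x_\chi,T^a]=0\,.
\end{equation}
The masses are only required to be $H$ invariant. They need not commute with $x_\chi$, and the two chiralities can fill different $G$ multiplets.

\subsubsection*{Models with a finite fermion loop}

Each chirality in eq.~(\ref{eq:L}) is minimally coupled to the connection ${\cal A}^\chi_\mu=e_\mu^aT^a+d_\mu^\ha X_\chi^\ha$. The divergence of the loop at four derivatives is therefore the usual gauge theory one, proportional to $\sum_\chi\tr\,{\cal A}^\chi_{\mu\nu}{\cal A}^{\chi\,\mu\nu}$. The field strength is
\begin{equation}
{\cal A}^\chi_{\mu\nu}=A^a_{\mu\nu}T^a+A^\ha_{\mu\nu}X_\chi^\ha+i\,d_\mu^\ha d_\nu^\hb D_\chi^{\ha\hb}\,,\qquad D_\chi^{\ha\hb}=[X_\chi^\ha,X_\chi^\hb]-if^{\ha\hb c}T^c\,.
\end{equation}
Here $A_{\mu\nu}$ is the field strength of $e+d$, which is the EW field strength rotated by the Goldstone matrix.

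If $D_\chi=0$, the divergence only renormalizes the EW kinetic terms. Conversely, switch off the gauge fields and take static Goldstones. The divergence is then a sum of squares, and it vanishes for all configurations only if $D_L=D_R=0$. Thus the four-derivative Goldstone action is finite \emph{if and only if} eq.~(\ref{eq:algebra}) holds with $x_\chi=1$. That this condition is sufficient was noticed in examples in Refs.~\cite{GMP,ACDG}. The class includes the linear $\sigma$-models with Yukawa couplings.

\subsubsection*{Multi-site models}

Consider a chain of sites $k=0,\dots,K$. Site $0$ carries the global group $G$. The intermediate sites carry gauged copies of $G$, and the last one a gauged $H$, with couplings $g_k$. Neighbouring sites are joined by $\sigma$-models with decay constants $f_k$.

In the unitary gauge the vector masses come from $\sum_kf_k^2(A_{k-1}-A_k)^2/4$, with $A_0=e+d$ and no broken component in $A_K$. At zero momentum the solution is (see for instance Ref.~\cite{DRV})
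\begin{equation}\label{eq:profile}
A_k=e+x_k\,d\,,\qquad x_k=\sum_{l>k}\frac{f^2}{f_l^2}\in[0,1]\,,\qquad \frac1{f^2}=\sum_l\frac1{f_l^2}\,.
\end{equation}
A multiplet on site $k$ then satisfies eq.~(\ref{eq:algebra}) with $x_V=x_k$. The two-site model~\cite{PW}, which has $c=0$, is the case in which all fermions have $x=0$. Since $K$ and the $f_k$ are arbitrary, the class includes the deconstructions of flat and warped extra dimensions.

\section{General analysis of the $\widehat S$ parameter}\label{sec:general}

\subsection{The one-loop result}

We first switch off the mixing with the elementary fermions, and write
\begin{equation}\label{eq:norm}
\widehat S_{ferm}=\frac{N_c\,g^2\xi}{24\pi^2}\,{\cal S}\,.
\end{equation}
For $N_c=3$ the prefactor is $g^2\xi/8\pi^2\simeq5.4\cdot10^{-3}\,\xi$. The computation in appendix~\ref{app:loop} gives, in the $\overline{\rm MS}$ scheme and for arbitrary couplings,
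\begin{equation}\label{eq:S0}
{\cal S}=\sum_iI_i\log\frac{\mu^2}{m_i^2}-\sum_{i,j}\omega_{ij}\Big[\log\frac{\mu^2}{m_im_j}-F(u_{ij})\Big]+\sum_{i,j}\omega^A_{ij}\,J(u_{ij})\,.
\end{equation}
All double sums run over ordered pairs. The two loop functions are even,
\begin{equation}\label{eq:FJ}
J(u)=\frac{3(\sinh u\cosh u-u)}{2\sinh^3u}\,,\qquad
F(u)=u\coth u-\frac13+\frac{\sinh u-u\cosh u}{2\sinh^3u}-\frac{J(u)}2\,.
\end{equation}
They obey $0<J\le1$ and $0\le F\le|u|$. For large $|u|$ one has $J\to0$ and $F-|u|\to-1/3$.

Our bounds are expressed through the Legendre transform
\begin{equation}\label{eq:phi}
\phi(\eta)=\sup_u\,[\eta u-F(u)]\,.
\end{equation}
This function is even and convex. It is finite for $|\eta|\le1$, where the supremum is attained, and infinite for $|\eta|>1$. The values we need are
\begin{equation}\label{eq:phival}
\phi(0)=0\,,\qquad\phi(1/3)\simeq0.0511\,,\qquad\phi(2/3)\simeq0.213\,,\qquad\phi(1)\simeq0.526\,.
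\end{equation}

If only the states lighter than a scale $E$ are kept, the coefficient of $\log\mu^2$ in eq.~(\ref{eq:S0}) is
\begin{equation}\label{eq:b}
b(E)=\sum_{m_i<E}I_i-\sum_{m_i,m_j<E}\omega_{ij}\,.
\end{equation}
For a $4$-plet and a singlet $b=1-2c^2$, as in eq.~(\ref{eq:GMP}).

\subsection{A sum rule for the logarithm}

The two terms in eq.~(\ref{eq:b}) are related by the algebra~(\ref{eq:algebra}). We drop the label $\chi$ for a moment. Commuting $C$ through $X^\ha$ gives
\begin{equation}
CX^\ha=X^\ha(C+C_\pi)+2if^{a\ha\hb}X^\hb T^a\,.
\end{equation}
We multiply on the left by $X^\ha$ and use eqs.~(\ref{eq:ff}) and (\ref{eq:algebra}):
\begin{equation}
X^\ha X^\ha(C+C_\pi)-X^\ha CX^\ha=-if^{a\ha\hb}[X^\ha,X^\hb]\,T^a=\kappa\,x^2C\,.
\end{equation}
Now take the trace with $P_i$, insert $\sum_jP_j=1$ between the two $X$'s, and divide by $n_\pi C_\pi=\kappa\dim H$. For each multiplet and each chirality we obtain
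\begin{equation}\label{eq:sumi}
I_i=\delta^\chi_i+\sum_j\omega^\chi_{ij}\,(1+\eta_{ij})\,,\qquad \delta_i^\chi=\frac{C_i\,\tr[P_i(1-x_\chi^2)]}{\dim H}\ge0\,.
\end{equation}
We denote by $\delta_i$ the average over the two chiralities.

Let us sum eq.~(\ref{eq:sumi}) over the light states. The terms $\omega_{ij}\eta_{ij}$ with both indices light cancel by antisymmetry, and we are left with
\begin{equation}\label{eq:sumb}
\boxed{\;b(E)=\sum_{m_i<E}\delta_i+\sum_{m_i<E\le m_j}\omega_{ij}\,\frac{C_i+C_\pi-C_j}{C_\pi}\;}
\end{equation}
The only negative terms come from heavy states with $C_j>C_i+C_\pi$.

This suggests a definition. We call a representation of $G$ \emph{regular} if any two of its $H$ components that are connected by a broken generator satisfy
\begin{equation}\label{eq:regular}
|C_r-C_{r'}|\le C_\pi\,.
\end{equation}
If all the $G$ multiplets of a model are regular, then $|\eta_{ij}|\le1$ whenever $\omega_{ij}\neq0$, whatever the mass mixings. Therefore \emph{in a model with regular multiplets $b(E)\ge0$ at every scale}.

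\subsection{The finite corrections}

Take $\mu$ not smaller than the largest mass. The identity $\log(\mu^2/m_im_j)=\log(\mu^2/\max(m_i^2,m_j^2))+|u_{ij}|$ turns eq.~(\ref{eq:S0}) into
\begin{equation}\label{eq:run}
{\cal S}=\int_0^{\mu^2}\frac{dE^2}{E^2}\,b(E)+{\cal R}\,,\qquad
{\cal R}=\sum_{i,j}\Big\{\omega_{ij}\big[F(u_{ij})-|u_{ij}|\big]+\omega^A_{ij}J(u_{ij})\Big\}\,.
\end{equation}
The integral is the sum of all the leading logarithms.

Each term of ${\cal R}$ lies between $-\phi(1)\,\omega_{ij}$ and $\omega_{ij}$. Summing eq.~(\ref{eq:sumi}) over all states gives $\sum_{i,j}\omega_{ij}=I-\sum_i\delta_i\le I$. Hence for \emph{any} representations, regular or not, and any masses,
\begin{equation}\label{eq:window}
\boxed{\;-\phi(1)\,I\le{\cal R}\le I\;}
\end{equation}
Neither constant can be improved. A single ${\bf5}$ of $\SO(5)$, which has $I=1$, reaches the lower end for $X_L=X_R$ and $m_1\simeq0.27\,m_4$. It reaches the upper end for $X_L=-X_R$ and $m_1=m_4$.

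We can now restore the mixings $yf$ of the elementary fermions. Let $m_*$ be the mass of the lightest heavy state. Let $\widehat S_{eff}(m_*)$ be the fermion loop in the effective theory of the light states, renormalized at $m_*$ and computed exactly in $y$.

The difference between the full and the effective theory is the coefficient of a local operator. It is dimensionless and can be expanded in $yf/m_*$ and $m_{light}/m_*$. Its leading term can thus be computed at $y=0$, by subtracting eq.~(\ref{eq:run}) for the two theories. Up to terms that vanish with these two ratios,
\begin{equation}\label{eq:match}
\widehat S_{ferm}=\widehat S_{eff}(m_*)+\frac{N_c\,g^2\xi}{24\pi^2}\bigg[\int_{m_*^2}^{\mu^2}\frac{dE^2}{E^2}\,b(E)+{\cal R}_{UV}\bigg]\,.
\end{equation}
Here ${\cal R}_{UV}$ is the part of ${\cal R}$ with at least one heavy index, and it also obeys eq.~(\ref{eq:window}). For regular multiplets the integral is non-negative. The heavy fermions can then lower the prediction of the effective theory by at most
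\begin{equation}
\phi(1)\,\frac{g^2\xi}{8\pi^2}\,I\simeq2.8\cdot10^{-3}\,\xi\,I\qquad(N_c=3)\,.
\end{equation}

As a check, take a ${\bf5}$ with a light singlet and a heavy $4$-plet. Then $b=0$ and ${\cal R}_{UV}=-1/3$. This reproduces the non-decoupling term $-g^2\xi/24\pi^2$ found in Ref.~\cite{GMP}.

\subsection{An optimal lower bound}

A stronger bound follows if we insert eq.~(\ref{eq:sumi}) in the first term of eq.~(\ref{eq:S0}). By symmetrizing in $i$ and $j$ one finds
\begin{equation}
\sum_{i,j}\omega_{ij}(1+\eta_{ij})\log\frac{\mu^2}{m_i^2}=\sum_{i,j}\omega_{ij}\Big[\log\frac{\mu^2}{m_im_j}+\eta_{ij}u_{ij}\Big]\,,
\end{equation}
and therefore
\begin{equation}\label{eq:S1}
{\cal S}=\sum_i\delta_i\log\frac{\mu^2}{m_i^2}+\sum_{i,j}\omega_{ij}\big[F(u_{ij})+\eta_{ij}u_{ij}\big]+\sum_{i,j}\omega^A_{ij}J(u_{ij})\,.
\end{equation}
For $x=1$ the first term is absent and the result does not depend on $\mu$. In general it is non-negative when $\mu$ is at least the largest mass. The last term is non-negative too, and the square bracket is at least $-\phi(\eta_{ij})$.

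The sum $\sum\omega_{ij}\phi(\eta_{ij})$ depends on $i$ and $j$ only through their $H$ representations. It is thus unchanged by the rotations that diagonalize the masses, and we can evaluate it on each $G$ multiplet separately. We conclude that
\begin{equation}\label{eq:bound}
\boxed{\;{\cal S}\ge-\frac12\sum_{\chi}\sum_{V}x_V^2\,\Phi(V)\,,\qquad \Phi(V)=\sum_{r,r'\subset V}\omega_{rr'}\,\phi(\eta_{rr'})\;}
\end{equation}
The sum over $V$ runs over the multiplets of chirality $\chi$. In $\Phi(V)$ the $\omega_{rr'}$ are computed with the generators of $V$, and only connected pairs are included. The number $\Phi(V)$ is purely group-theoretical, and it is finite exactly when $V$ is regular.

\section{Results in explicit models}\label{sec:explicit}

\subsection{The cosets $\SO(N+1)/\SO(N)$}

For these cosets the bound~(\ref{eq:bound}) is the complete answer. Let $V$ be a Dirac multiplet with $x=1$ and highest weight $(\lambda_1,\lambda_2,\dots)$. In appendix~\ref{app:group} we show that $V$ is regular if and only if
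\begin{equation}\label{eq:young}
\lambda_p\le p\quad\text{for every }p\le N/2\text{ such that }\lambda_p>|\lambda_{p+1}|\,,
\end{equation}
where missing entries are zero. For tensors this means that no corner in these rows of the Young diagram lies to the right of the diagonal.

We also prove that there are only two possibilities:
\begin{itemize}
\item[i)] if eq.~(\ref{eq:young}) holds, the minimum of ${\cal S}$ over the masses is exactly $-\Phi(V)$;
\item[ii)] if it fails, there is a spectrum with $b<0$, and ${\cal S}$ is unbounded from below.
\end{itemize}
Both statements extend to several Dirac multiplets. The bound allows arbitrary mixing among them, and it is saturated without mixing.

For $\SO(5)$ the condition requires $\lambda_2\le2$, together with $\lambda_1\le1$ or $\lambda_1=\lambda_2$. The six solutions are listed in table~\ref{tab:reps}. In each of them the $\SO(4)$ components form a chain. The $\omega$'s then follow from eq.~(\ref{eq:sumi}), starting from one end and using $C=j_L(j_L+1)+j_R(j_R+1)$.

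\begin{table}[ht]
\centering
\begin{tabular}{c|c|l|c|l}
$V$ & $(\lambda_1,\lambda_2)$ & connected pairs $(\omega,|\eta|)$ & $I$ & $\Phi(V)$\\ \hline
${\bf1}$ & $(0,0)$ & none & $0$ & $0$\\
${\bf4}$ & $(1/2,1/2)$ & $(1/4,0)$ & $1/2$ & $0$\\
${\bf5}$ & $(1,0)$ & $(1/2,1)$ & $1$ & $\phi(1)\simeq0.526$\\
${\bf10}$ & $(1,1)$ & $2\times(3/4,1/3)$ & $3$ & $3\phi(1/3)\simeq0.153$\\
${\bf20}$ & $(3/2,3/2)$ & $2\times(3/2,2/3)$, $(9/4,0)$ & $21/2$ & $6\phi(2/3)\simeq1.28$\\
${\bf35'}$ & $(2,2)$ & $2\times(5/2,1)$, $2\times(9/2,1/3)$ & $28$ & $10\phi(1)+18\phi(1/3)\simeq6.18$
\end{tabular}
\caption{The regular representations for $\SO(5)/\SO(4)$. Each connected pair enters twice in the sums over ordered pairs.}
\label{tab:reps}
\end{table}

For a model with $n_5$ Dirac ${\bf5}$'s, $n_{10}$ Dirac ${\bf10}$'s and any number of ${\bf1}$'s and ${\bf4}$'s, the optimal bound is
\begin{equation}
\widehat S_{ferm}\ge-\frac{g^2\xi}{8\pi^2}\big[\phi(1)\,n_5+3\phi(1/3)\,n_{10}\big]\simeq-(2.8\,n_5+0.8\,n_{10})\cdot10^{-3}\,\xi\,.
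\end{equation}
For comparison, eq.~(\ref{eq:GMP}) with $c=1$, $m_4=700$~GeV and $m_*=3$~TeV gives $-1.6\cdot10^{-2}\,\xi$.

The smallest representation that is not regular is the ${\bf14}={\bf9}+{\bf4}+{\bf1}$. It has $\omega_{41}=5/4$, $\omega_{49}=9/4$ and $\eta_{49}=-5/3$. For $X_L=X_R$,
\begin{equation}
{\cal S}_{\bf14}=\frac52\big[F(u_{41})+u_{41}\big]+\frac92\Big[F(u_{49})-\frac53u_{49}\Big]\,.
\end{equation}
For a heavy ${\bf9}$ this behaves as $-\frac32\log(m_9^2/m_4^2)$. A negative logarithm can thus be realized, with the mass of the ${\bf9}$ as its cut-off.

\subsection{The case of light $4$-plets and singlets}\label{sec:41}

Let $c_\chi$ be the matrix of $d$-symbol couplings between the light $4$-plets and the light singlets of chirality $\chi$. An $\SO(4)$ singlet can only belong to a traceless symmetric tensor $(q,0)$ of $\SO(5)$. On this singlet $X^\ha X^\ha$ equals the $\SO(5)$ Casimir $q(q+3)/2$, and it also equals $4c^2$.

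The coupling matrix between \emph{all} the singlets and $4$-plets therefore has singular values $x_V\sqrt{q(q+3)/8}$. Since $c_\chi$ is a block of this matrix in the mass basis,
\begin{equation}\label{eq:cbound}
c_\chi c_\chi^\dagger\le\frac{q(q+3)}8\,,
\end{equation}
where $q$ is now the largest rank present.

For ${\rm U}(1)_X$ charge $2/3$, the tensor of rank $q$ contains a state of electric charge $q+2/3$. So $c^2>1/2$ requires a fermion of charge $8/3$, and $c^2>5/4$ requires one of charge $11/3$. Without such states the coefficient in eq.~(\ref{eq:GMP}) is confined to
\begin{equation}
0\le1-2c^2\le1\,.
\end{equation}
The whole interval is realized, by a single ${\bf5}$ with $x=\sqrt2\,|c|$.

A version of this statement survives at strong coupling, under a different assumption. Treat the $4$-plet as stable, and consider its forward scattering on a Goldstone at $\nu=s-m_4^2$. Assume that the part of the amplitude antisymmetric in the Goldstone indices grows more slowly than $\nu$, as it does for Regge exchange with intercept below one.

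The Adler--Weisberger sum rule~\cite{AW,Weinberg} then states that eq.~(\ref{eq:algebra}) holds with $x=1$ on the $4$-plet. The label $\chi$ is now its helicity, and the intermediate states have any spin and include the continuum. Their normalization is
\begin{equation}
\sum_n|X^\ha_{ni}|^2=\frac{f^2}{2\pi}\int\frac{d\nu}{\nu}\,\sigma(\pi^\ha\psi_i)\,,
\end{equation}
as one sees from the absorption amplitude $\sqrt2\,\nu X^\ha_{ni}/f$.

The derivation of eq.~(\ref{eq:sumi}) is algebraic and applies unchanged. The weights $1+\eta$ are $2$, $2/3$ and $-2/3$ for the singlet, the triplets and the ${\bf9}$. A channel $r$ contributes $\omega=(f^2\dim r/8\pi)\int\sigma_r\,d\nu/\nu$. Separating the light singlet we find
\begin{equation}\label{eq:disp}
1-2c^2=\frac{f^2}{4\pi}\int\frac{d\nu}\nu\,\big[\sigma_{\bf1}+\sigma_{({\bf3},{\bf1})}+\sigma_{({\bf1},{\bf3})}-3\,\sigma_{\bf9}\big]\,.
\end{equation}
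A negative logarithm thus requires the ${\bf9}$ channel to dominate the sum rule. This is the analogue of the role of the $\Delta^{++}$ in making $g_A>1$ in QCD.

\subsection{Multi-site models}

In a multi-site model the $\mu$ dependence of eq.~(\ref{eq:S1}) cancels against the running of the $g_k$. The sum of the tree-level term and the fermion loop is (see appendix~\ref{app:loop})
\begin{equation}\label{eq:total}
\widehat S=\frac{g^2\xi}2\sum_{k=1}^K\frac{1-x_k^2}{g_k^2(\mu)}+\widehat S_{ferm}(\mu)\,.
\end{equation}
In the first term $x_k$ is the zero-momentum profile after renormalization. Setting $\mu$ equal to the largest fermion mass $M$, we can apply eq.~(\ref{eq:bound}).

As an example, take equal couplings $g_k=g_\rho$, a uniform profile $x_k=1-k/K$, and $n_5$ Dirac ${\bf5}$'s on each gauged site. Since $\sum_{k\ge1}x_k^2\le K/3$,
\begin{equation}
\widehat S\ge\widehat S_{tree}(M)\Big[1-\phi(1)\,\frac{n_5\,g_\rho^2(M)}{8\pi^2}\Big]\,.
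\end{equation}
This holds for any number of sites and any mass matrix. The fermions cannot cancel the tree-level term unless $g_\rho\gtrsim12/\sqrt{n_5}$, where perturbation theory is no longer reliable.

Ref.~\cite{GMP} suggested that the logarithm should also be present in extra-dimensional models. Eq.~(\ref{eq:sumb}) shows this for every deconstruction with regular multiplets, and fixes the sign. A light $4$-plet with support on any site other than $k=0$ has $\delta_i>0$, so that $b$ is strictly positive.

\subsection{The unitary cosets}

For the three families of unitary cosets, every representation with at most two indices is regular. Those with one index remain irreducible under $H$. For two indices it is enough to compare Casimirs, which we quote up to a common factor:
\begin{itemize}
\item For $H=\SO(n)$ the singlet, the antisymmetric and the symmetric tensor have $C=0,\,n-2,\,n$, and $C_\pi=n$.
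\item For $H={\rm Sp}(2n)$ the splittings are $n$ (antisymmetric and singlet) and $1$ (symmetric and antisymmetric), and $C_\pi=n$.
\item For $H=\SU(n)$ they are $n$ (adjoint and singlet) and $2$ (symmetric and antisymmetric), and $C_\pi=n$.
\end{itemize}
The top partner operators of the gauge theories of Ref.~\cite{FK} carry at most two indices of $G$. Completions built from these representations always have $b\ge0$.

\section{The case of a totally composite $t_R$}\label{sec:tR}

If $t_R$ is a chiral singlet of the strong sector, it has its own $d$-symbol coupling $c_t$ to the $4$-plet. Eq.~(\ref{eq:b}) gives $b=1-c_L^2-c_R^2-c_t^2$, in agreement with Ref.~\cite{GMP}. There it was noticed that $|c_t|=1$ removes the logarithm even without a light vector-like singlet. The region $c_t\sim-1$ was found to agree best with the data.

The bound~(\ref{eq:cbound}) holds for each chirality separately. In the absence of a state of charge $8/3$ it gives
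\begin{equation}
c_L^2\le\frac12\,,\qquad c_R^2+c_t^2\le\frac12\,.
\end{equation}
If the $4$-plet is the only light resonance, then $c_L=c_R=0$ and the logarithmic term satisfies
\begin{equation}
\Delta\widehat S\ge\frac{g^2}{16\pi^2}\,\xi\log\frac{m_*^2}{m_4^2}\,.
\end{equation}
At least half of the logarithm survives. The limit is reached when the right-handed $4$-plet and $t_R$ form a ${\bf5}$ with $x=1$. The value $|c_t|=1$ requires a ${\bf14}$ or a larger symmetric tensor.

More generally, take $n_4$ light $4$-plets and $n_\chi$ light singlets of chirality $\chi$. The rank of $c_\chi$ is at most $\min(n_4,n_\chi)$, so that
\begin{equation}
b\ge n_4-\frac12\min(n_4,n_L)-\frac12\min(n_4,n_R)\,.
\end{equation}

\section{Conclusions}\label{sec:concl}

In the completions we considered, the sign of the top partner logarithm in $\widehat S$ is governed by group theory. It is non-negative for regular multiplets, which include the ${\bf4}$, the ${\bf5}$ and the ${\bf10}$ of $\SO(5)$ and all the two-index representations of the unitary cosets. For these multiplets the entire composite fermion loop has a lower bound that does not depend on the masses. For $\SO(N+1)/\SO(N)$ we showed that the bound is attained, and that no bound exists for any other representation. For arbitrary representations the finite corrections lie in the window~(\ref{eq:window}).

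The regions $c^2>1/2$ and $|c_t|\simeq1$ of the minimal model thus come with a prediction, namely a fermion of charge $8/3$. Fits that assume only the usual representations should exclude these regions.

The bounds concern the one-loop contribution of spin-$1/2$ states. The Higgs loop~\cite{BBRV} and the loops of bosonic resonances~\cite{CS} must be added to it, and we did not perform a new EW fit. Non-local links in theory space~\cite{DRV} evade our assumptions if they lead to $|x_k|>1$, in which case the corresponding tree-level term in eq.~(\ref{eq:total}) is negative as well. At strong coupling we only have the sum rule~(\ref{eq:disp}), which rests on the stated high-energy behavior.

\appendix

\section{Computation of the fermion loop}\label{app:loop}

\subsection*{From the self-energies to $\widehat S$}

For a constant Higgs background, $e_\mu$ and $d_\mu$ are linear in the EW fields and the masses in eq.~(\ref{eq:L}) do not depend on the background. Only two-point functions are needed. Let $\Pi_T$ and $\Pi_X$ be the induced coefficients of $-\frac14(A^a_{\mu\nu})^2$ and $-\frac14(A^\ha_{\mu\nu})^2$. They are the slopes at $q^2=0$ of the $g^{\mu\nu}$ form factors.

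Let $\tau$ and $\upsilon$ be the components in the algebra of $G$ of $T_L^3$ and of the hypercharge, rotated by the Goldstone matrix. We denote their unbroken and broken parts by $\parallel$ and $\perp$. With the usual definition~\cite{oblique},
\begin{equation}
\widehat S=g^2\big[\Pi_T\,(\tau^\parallel,\upsilon^\parallel)+\Pi_X\,(\tau^\perp,\upsilon^\perp)\big]\,.
\end{equation}
The hypercharge commutes with $\SU(2)_L$, so $(\tau,\upsilon)=0$. The electric charge is unbroken, so $\upsilon^\perp=-\tau^\perp$. The $Z$ mass fixes $(\tau^\perp,\tau^\perp)=\xi/2$. Hence
\begin{equation}\label{eq:SPi}
\widehat S=\frac{g^2\xi}2\,(\Pi_T-\Pi_X)\,.
\end{equation}

Two cases need a comment. For $H=\SO(4)$, $\tau^\parallel=\cos^2(\theta/2)\,T^3_L+\sin^2(\theta/2)\,T^3_R$ with $\sin^2\theta=\xi$, and $\upsilon^\parallel$ has $L\leftrightarrow R$. Then $\Pi_T$ is the average over the two $\SU(2)$ factors, as in our definition of $I_i$. For $\SU(n)^2/\SU(n)$ an $e$--$d$ mixing is allowed. It is a $G$-invariant bilinear form, so it vanishes on $(\tau,\upsilon)$. Finally, the ${\rm U}(1)_X$ current does not mix with the others, by $H$ invariance.

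In a multi-site model the form factor of the sources is the stationary value of the quadratic action of the vectors. Its derivative with respect to $q^2$ is therefore the derivative of the kernel, evaluated on the zero-momentum solution~(\ref{eq:profile}). The gauge kinetic terms give $\Pi_T=\sum_k1/g_k^2$ and $\Pi_X=\sum_kx_k^2/g_k^2$. The fermion loop gives the result of eq.~(\ref{eq:L}) with $x_V=x_k$. This proves eq.~(\ref{eq:total}).

\subsection*{The loop integral}

Consider a current with chiral couplings $g_{L,R}$ between fermions of masses $m_i$ and $m_j$. Its contribution to the form factor is standard~\cite{loops}:
\begin{equation}
\frac{N_c}{4\pi^2}\int_0^1\!dz\,\Big\{(|g_L|^2+|g_R|^2)\Big[z\bar z\,q^2-\frac{M_z^2}2\Big]+{\rm Re}(g_Lg_R^*)\,m_im_j\Big\}\log\frac{\mu^2}{M_z^2-z\bar z\,q^2}\,,
\end{equation}
where $\bar z=1-z$ and $M_z^2=zm_j^2+\bar zm_i^2=m_im_j(ze^u+\bar ze^{-u})$, with $u=u_{ij}$. The slope at $q^2=0$ is
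\begin{equation}
\frac{N_c}{24\pi^2}\Big\{(|g_L|^2+|g_R|^2)\Big[\log\frac{\mu^2}{m_im_j}-L(u)-\frac12\Big]+{\rm Re}(g_Lg_R^*)\,J(u)\Big\}\,.
\end{equation}
Here
\begin{equation}
L=\big\langle\log(ze^u+\bar ze^{-u})\big\rangle\,,\qquad J=\big\langle(ze^u+\bar ze^{-u})^{-1}\big\rangle\,,
\end{equation}
and the average is taken with the weight $6z\bar z\,dz$.

For the unbroken currents $i=j$ and $g_L=g_R$, with $L(0)=0$ and $J(0)=1$. For the broken ones, the sum over components replaces $|g_L|^2+|g_R|^2$ by $2\omega_{ij}$, and ${\rm Re}(g_Lg_R^*)$ by $\omega_{ij}-2\omega^A_{ij}$. With $F=L+(1-J)/2$ we get
\begin{equation}
\Pi_T=\frac{N_c}{12\pi^2}\sum_iI_i\log\frac{\mu^2}{m_i^2}\,,\qquad
\Pi_X=\frac{N_c}{12\pi^2}\sum_{i,j}\Big\{\omega_{ij}\Big[\log\frac{\mu^2}{m_im_j}-F\Big]-\omega^A_{ij}J\Big\}\,.
\end{equation}
Together with eq.~(\ref{eq:SPi}) this gives eq.~(\ref{eq:S0}). The integrals are elementary in the variable $ze^u+\bar ze^{-u}$, and lead to eq.~(\ref{eq:FJ}).

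\subsection*{Properties of the loop functions}

Let $u>0$ and $r=e^{-u}$. The derivative of $2\sinh^3u-3(\sinh u\cosh u-u)$ is $6\sinh^2u\,(\cosh u-1)\ge0$, so $J\le1$. By concavity of the logarithm $L\ge\langle(2z-1)u\rangle=0$. Hence $F\ge0$ and $\phi(0)=0$.

Jensen's inequality gives $L\le\log\cosh u$ and $J\ge1/\cosh u$. Therefore
\begin{equation}
F-u\le\log\frac{1+r^2}2+\frac{(1-r)^2}{2(1+r^2)}\le-\frac{1-r^2}2+\frac{(1-r)^2}2\le0\,.
\end{equation}
From eq.~(\ref{eq:FJ}), $u-F\to1/3$ at large $u$, while $u-F\simeq0.525$ at $r=1/4$. Thus the supremum in eq.~(\ref{eq:phi}) is attained for $|\eta|\le1$ and is infinite otherwise.

To locate it for $\eta=1$ we use
\begin{equation}
F'=\frac{2\cosh u-3+(3\cosh u-2)J}{2\sinh u}\,.
\end{equation}
The sign of $F'-1$ is that of
\begin{equation}
Q=\sinh^3u\,\Big[J-\frac{3-2r}{3\cosh u-2}\Big]\,,\qquad\text{with}\qquad
Q'=\frac{\sinh^3u\,(9-30r+23r^2-18r^3)}{2r\,(3\cosh u-2)^2}\,.
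\end{equation}
The cubic is monotonic in $r$, negative at $r=1$ and positive at $r=0$. So $Q$ first decreases from $Q(0)=0$ and then increases, and it has at most one positive zero.

The zero is at $r\simeq0.272$, where $u-F\simeq0.526$. For $\eta=1/3$ and $2/3$ the maxima are at $u\simeq0.310$ and $0.676$. This gives the values in eq.~(\ref{eq:phival}).

\section{Regular representations of $\SO(N+1)$}\label{app:group}

Let $k=\lfloor N/2\rfloor$. By the Gelfand--Tsetlin branching rule~\cite{GT}, the representation $\lambda$ contains each of the $\SO(N)$ representations $l=(l_1,\dots,l_k)$ with
\begin{equation}
|\lambda_{p+1}|\le l_p\le\lambda_p
\end{equation}
exactly once. For even $N$ the last range is replaced by $-\lambda_k\le l_k\le\lambda_k$. The labels vary independently, in unit steps.

The broken generators form an $\SO(N)$ vector. They can thus change one label by $\pm1$, or leave $l$ unchanged. The Casimir is $C(l)=\frac12\sum_pl_p(l_p+N-2p)$. For the step $l_p\to l_p+1$ we find
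\begin{equation}\label{eq:etap}
\eta=-\frac{2l_p+N+1-2p}{N-1}\,,\qquad 1+\eta=\frac{2\,(p-1-l_p)}{N-1}\,.
\end{equation}
For $l_p\ge-1/2$ we have $\eta\le0$, so that $|\eta|\le1$ if and only if $l_p\le p-1$. The remaining steps occur only for even $N$, and they are mapped to these by $l_k\to-l_k$.

Steps in the label $p$ exist only if $\lambda_p>|\lambda_{p+1}|$, and the highest one starts from $l_p=\lambda_p-1$. Hence eq.~(\ref{eq:young}) implies that $V$ is regular.

Suppose that eq.~(\ref{eq:young}) fails for some $p$. Take $X_L=X_R$, give a mass $M$ to all the components with $l_p=\lambda_p$, and a mass $m<M$ to the others. Since $V$ is irreducible, the broken generators connect the two sets. All the connecting pairs have
\begin{equation}
1+\eta=\frac{2(p-\lambda_p)}{N-1}<0\,,
\end{equation}
so $V$ is not regular. By eq.~(\ref{eq:sumb}), $b<0$ for $m<E<M$, and $b=0$ above $M$. By eqs.~(\ref{eq:run}) and (\ref{eq:window}), ${\cal S}=b\log(M^2/m^2)+O(1)$, which tends to $-\infty$ with $M/m$. This proves statement ii).

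Suppose instead that $V$ is regular. The value of $\eta$ in eq.~(\ref{eq:etap}) depends only on $p$ and $l_p$, and not on the other labels. We take $X_L=X_R$ and
\begin{equation}
\log m(l)=\sum_ph_p(l_p)\,,
\end{equation}
choosing each increment $h_p(l_p+1)-h_p(l_p)$ equal to the value of $u$ that minimizes $F(u)+\eta u$ for that step. All the terms of eq.~(\ref{eq:S1}) then reach their minima simultaneously. Those with unchanged $l$ have $u=\eta=0$ and vanish, and $\omega^A=\delta_i=0$. Hence ${\cal S}=-\Phi(V)$, which proves statement i).

\end{document}
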